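\documentclass[11pt,reqno,a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\sign}{sign}

\title{Morse complexity and $\rho$-invariants of manifolds over finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many handles are needed to fill a closed manifold if a given finite regular covering has to extend over the filling? In every dimension $n\geq 5$ and for every finite deck group, we show that the answer is half the oscillation of the Atiyah--Singer $\rho$-invariant, up to an error of twice the Morse complexity of the manifold plus an explicit constant. So for finite groups, the signature obstruction to linear fillings found by Manin, Tshishiku and Weinberger is the only one, and it is sharp. As applications, we determine all finite groups and dimensions $n\geq 6$ for which linear fillings exist, and we compute the asymptotic size of optimal bordisms for fake projective spaces and for lens spaces.
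\end{abstract}
\maketitle

\section{Introduction}

The \emph{Morse complexity} $\MC(W)$ of a manifold $W$ is the least number of handles in a handle decomposition of $W$. Here and below, manifolds are smooth, compact and oriented, but not necessarily connected. Let $\pi$ be a finite group. A \emph{manifold over $\pi$} is a manifold with a map to $B\pi$; equivalently, it is the quotient of a free orientation-preserving $\pi$-action. If a closed manifold $M$ over $\pi$ is null-bordant, we put
\[
\Fill_\pi(M)=\min\{\MC(W)\mid W \text{ is a manifold over $\pi$ with } \partial W=M\}.
\]

Gromov \cite[\S$5\frac57$]{Gro} proposed comparing the Morse complexity of a manifold with that of its null-bordisms, and sketched a linear bound for manifolds with trivial characteristic classes. Manin, Tshishiku and Weinberger \cite[\S2.4]{MTW} proved such a bound for framed manifolds of dimension $n\not\equiv 3 \pmod 4$, and left open how far linearity extends. They also showed that it can fail over a finite group: among manifolds homotopy equivalent to $\R P^7$, all of which have the same Morse complexity, twisted signatures force bordisms over $\Z/2$ to be arbitrarily large \cite[Theorem C]{MTW}. Their argument gives lower bounds only, which raises the following question.

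\begin{question}\label{que}
How large is $\Fill_\pi(M)$ for a null-bordant $n$-manifold $M$ over a finite group $\pi$? For which $\pi$ and $n$ is it bounded linearly in $\MC(M)$?
\end{question}

We answer the first part for $n\geq5$ and the second for $n\geq 6$:
\begin{itemize}
\item Twisted signatures determine $\Fill_\pi(M)$ up to an error linear in $\MC(M)$. (Theorem \ref{thm:main})
\item A linear bound always holds in even dimensions. In odd dimensions its validity is decided by the characters of $\pi$. (Corollary \ref{cor:linear})
\end{itemize}

Let $W$ be a $2m$-manifold over $\pi$ and let $V$ be an irreducible unitary representation of $\pi$. The intersection form on $H_m(W;V)$, multiplied by $i$ if $m$ is odd, is Hermitian. We write $s_V(W)$ for its signature divided by $\dim V$. The number
\[
\rho_V(M)=s_V(W)-\sign(W)
\]
depends only on $M=\partial W$; this is the $\rho$-invariant of \cite[\S7]{AS} and \cite{APS}. We define
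\[
\|\rho(M)\|=\tfrac12\Bigl(\max_V\rho_V(M)-\min_V\rho_V(M)\Bigr),
\]
and we set $\|\rho(M)\|=0$ if $\dim M$ is even. Finally, let $c(\pi,n)$ be the least number of cells in the $\lceil n/2\rceil$-skeleton of a CW model of $B\pi\times BSO$. For cyclic groups this number is bounded in terms of $n$ alone.

\begin{bigthm}[Optimal null-bordisms over finite groups]\label{thm:main}
Let $\pi$ be a finite group and let $M$ be a closed null-bordant manifold over $\pi$ of dimension $n\geq5$. Then
\[
\|\rho(M)\|\ \leq\ \Fill_\pi(M)\ \leq\ \|\rho(M)\|+2\MC(M)+6c(\pi,n)+6 .
\]
\end{bigthm}

The first inequality is the argument of \cite{MTW}. For the second, we start from an arbitrary null-bordism and remove summands $S^m\times S^m$ from it. Its intersection form is usually singular, and the size of the cokernel is not controlled by $\MC(M)$. What is controlled is the corank in every representation. We say that a form $\lambda$ on $(\Z\pi)^r$ has \emph{defect at most $d$} if, for every field $K$ and every finite-dimensional $K\pi$-module $V$, the matrix of $\lambda$ acts on $V^r$ with a kernel of dimension at most $d\cdot\dim V$. Normalized signatures $s_V(\lambda)$ are defined as for manifolds.

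\begin{bigthm}[Hyperbolic summands of singular forms]\label{thm:split}
Let $\pi$ be a finite group, let $\epsilon=\pm1$, and let $(\lambda,\mu)$ be an $\epsilon$-quadratic form of defect at most $d$ on $(\Z\pi)^r$. If
\[
r\ \geq\ \max_V|s_V(\lambda)|+d+5,
\]
then the form has a hyperbolic plane as an orthogonal summand.
\end{bigthm}

For even lattices over $\Z$, a splitting criterion of this kind is due to Nikulin \cite[Corollary 1.13.5]{Nik}. Our proof follows the local-to-global approach to forms over group rings that goes back to Wall, with Harder's Hasse principle for flag varieties as the global input.

\subsection*{Application to linear fillings}
Theorem \ref{thm:main} reduces the second part of Question \ref{que} to character theory.

\begin{bigcor}[Finite groups with linear fillings]\label{cor:linear}
Let $\pi$ be a finite group and $n\geq6$. There is a constant $C$ with $\Fill_\pi(M)\leq C\cdot\MC(M)$ for all closed null-bordant $n$-manifolds $M$ over $\pi$ if and only if one of the following holds:
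\begin{enumerate}[(i)]
\item $n$ is even;
\item $n\equiv1\pmod 4$ and every element of $\pi$ is conjugate to its inverse;
\item $n\equiv 3\pmod 4$ and $\pi$ is trivial.
\end{enumerate}
\end{bigcor}

\subsection*{Application to space forms}
Since $\|\rho(M)\|$ has coefficient one on both sides of Theorem \ref{thm:main}, we obtain exact leading terms. The first part of the next result concerns the examples of \cite{MTW}. The second uses that our error term is uniform over all cyclic groups.

\begin{bigcor}[Fake projective spaces and lens spaces]\label{cor:lens}\leavevmode
\begin{enumerate}
\item Let $M$ and $M'$ be closed manifolds homotopy equivalent to $\R P^{4k+3}$, $k\geq1$, and suppose that there is a bordism $W$ between them over their fundamental group $\Z/2$. Let $\widehat W$ be its double covering. Then, with an error depending only on $k$,
\[
\Fill_{\Z/2}(M\sqcup -M')=\tfrac12\bigl|\sign(\widehat W)-2\sign(W)\bigr|+O(1).
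\]
\item Fix $m\geq3$. For a prime $p>m$, let $M_p$ consist of $p$ copies of the lens space $S^{2m-1}/(\Z/p)$, where $\Z/p$ acts by scalars. Let $B_m$ be the $m$-th Bernoulli polynomial. Then
\[
\lim_{p\to\infty}\frac{\Fill_{\Z/p}(M_p)}{p^m}=\frac{2^{m-1}}{m!}\Bigl(\max_{[0,1]}B_m-\min_{[0,1]}B_m\Bigr).
\]
\end{enumerate}
\end{bigcor}

The limit is $\sqrt3/27$ in dimension $5$ and $1/48$ in dimension $7$.

\section{Singular forms over integral group rings}\label{sec:forms}

This section contains the proof of Theorem \ref{thm:split}. Let $\Lambda=\Z\pi$, with the involution $\bar g=g^{-1}$. An \emph{$\epsilon$-quadratic form} on the right module $F=\Lambda^r$ is a pair
\[
\lambda(x,y)=\psi(x,y)+\epsilon\overline{\psi(y,x)},\qquad
\mu(x)=[\psi(x,x)]\in Q=\Lambda/\{a-\epsilon\bar a\},
\]
where $\psi$ is sesquilinear, $\psi(xa,yb)=\bar a\psi(x,y)b$. Thus $\mu(x+y)=\mu(x)+\mu(y)+[\lambda(x,y)]$. We do not assume that $\lambda$ is nonsingular.

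Call $x$ \emph{unimodular} if $\lambda(x,F)=\Lambda$. If $\mu(x)=0$ and $\lambda(x,y)=1$, then $x$ and $y-x\overline{\psi(y,y)}$ span a hyperbolic plane, which is an orthogonal summand because it is nonsingular. So our task is to find a unimodular $x$ with $\mu(x)=0$. The same remarks apply to $F_p=F\otimes\Z_p$ over $\Lambda_p=\Z_p\pi$, where $\Z_p$ denotes the $p$-adic integers.

The hypotheses of Theorem \ref{thm:split} are in force throughout this section. We first solve the problem at each prime; the lifting step is that of \cite{Wal73}.

\begin{lem}\label{lem:local}
For every prime $p$, the form on $F_p$ contains two orthogonal hyperbolic planes.
\end{lem}

\begin{proof}
We find one hyperbolic plane using only $r\geq d+3$ and the defect condition in characteristic $p$. Its complement is free of rank $r-2$ by the Krull--Schmidt theorem and has the same defect, so the argument can then be repeated.

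Let $J$ be the Jacobson radical of $\Lambda_p$. The ring $\Lambda_p/J$ is a product of matrix algebras $M_k(K)$ over finite fields, and the involution permutes the factors. We construct, factor by factor, a unimodular $x\in F_p/F_pJ$ with $\psi(x,x)=0$.

Consider a factor preserved by the involution. By the Skolem--Noether theorem the involution is $a\mapsto T^{-1}a^\dagger T$, where $\dagger$ is transposition combined with an automorphism $\sigma$ of $K$ of order at most two. The component of $x$ is an $rk\times k$ matrix, and
\[
\psi(x,y)=T^{-1}x^\dagger\Psi y,\qquad \lambda(x,y)=T^{-1}x^\dagger Ay
\]
for square matrices $\Psi$ and $A$. The subspace $R=\ker A^\dagger$ has dimension at most $dk$. We need $k$ columns that are linearly independent modulo $R$ and span a subspace on which $\Psi$ vanishes.

Suppose $j<k$ columns have been chosen. The vectors that are $\Psi$-orthogonal to them on both sides form a subspace of codimension at most $2j$. It contains a subspace of dimension at least $rk-dk-3j\geq3$ that has trivial intersection with the span of $R$ and the chosen columns. On this subspace, $z^\dagger\Psi z=0$ is one quadratic equation in at least three variables if $\sigma=1$. Otherwise it is a pair of quadratic equations in at least six variables over the fixed field of $\sigma$. The Chevalley--Warning theorem gives a non-zero solution, which we take as the next column.

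Now consider two factors exchanged by the involution. The component of $x$ is a pair $(x',x'')$ of $rk\times k$ matrices. Unimodularity asks that the columns of each matrix be independent modulo a given subspace of dimension at most $dk$. Choose such an $x'$. The equation $\psi(x,x)=0$ then confines the columns of $x''$ to a subspace of codimension at most $2k$. Since $rk-2k-dk\geq k$, a suitable $x''$ exists.

Lift $x$ to $e\in F_p$. It is unimodular by Nakayama's lemma, and $\mu(e)=[b]$ with $b\in J$. Choose $f$ with $\lambda(e,f)=1$. Then $e-fb$ is unimodular and
\[
\mu(e-fb)=[\bar b\,\psi(f,f)\,b].
\]
This step improves an error in $J^i$ to one in $J^{2i}$. As $\Lambda_p$ is $J$-adically complete, iteration converges to a unimodular vector on which $\mu$ vanishes.
\end{proof}

Let $\bar F$ be the quotient of $F$ by the radical of $\lambda$, and let $E=\bar F\otimes\Q$. It carries a nonsingular $\epsilon$-Hermitian form over $\Q\pi$. Let $Z$ be the $\Q$-variety whose $K$-points are the totally isotropic $K\pi$-submodules of $E\otimes K$ that are free of rank two. Freeness is a condition on the character, which is locally constant, so $Z$ is closed in a Grassmannian.

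Over $\overline\Q$, Morita equivalence attaches to each factor $M_k(\overline\Q)$ of $\overline\Q\pi$ a vector space of dimension $N\geq(r-d)k\geq5k$. Accordingly, $Z$ becomes a product of varieties of two kinds. A factor preserved by the involution contributes the isotropic $2k$-planes in an orthogonal or symplectic space of dimension $N$. A pair of exchanged factors contributes the flags of type $(2k,N-2k)$. Since $N>4k$, the variety $Z$ is homogeneous under the identity component of the isometry group of $E$. So the following classical result applies.

\begin{thm}[Rational points on flag varieties]\label{thm:harder}
Let $Z$ be a projective homogeneous variety of a connected reductive group over $\Q$. If $Z(\R)$ and all $Z(\Q_p)$ are non-empty, then $Z(\Q)$ is non-empty and dense in $\prod_{p\in\Sigma}Z(\Q_p)$ for every finite set $\Sigma$ of primes.
\end{thm}

The existence of a rational point is due to Harder \cite[Satz 4.3.3]{Har}. Given such a point, the smooth variety $Z$ contains an affine space as a dense open subset \cite[Theorem 21.20]{Bor}, which implies density.

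\begin{lem}\label{lem:points}
The sets $Z(\R)$ and $Z(\Q_p)$ are non-empty.
\end{lem}

\begin{proof}
For $\Q_p$, take one isotropic basis vector from each plane in Lemma \ref{lem:local}.

The algebra $\R\pi$ is a product of algebras $M_k(D)$ with $D\in\{\R,\C,\mathbf H\}$, and in suitable bases the involution is conjugate transposition. Each factor gives a nonsingular $\epsilon$-Hermitian form over $D$ of dimension $N\geq(r-d)k$. We need its Witt index to be at least $2k$. If $\epsilon=-1$ and $D\neq\C$, the Witt index is $\lfloor N/2\rfloor\geq2k$. In the other cases the form has a signature, equal to $\pm k\,s_V(\lambda)$ for an irreducible representation $V$ belonging to the factor. The Witt index is then at least $\frac k2(r-d-|s_V(\lambda)|)\geq2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Call $x\in F$ \emph{good at $p$} if it is unimodular in $F_p$. This depends only on $x$ modulo $p$, and $x$ is unimodular if it is good at every prime.

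Let $\Sigma$ be a finite set of primes containing the prime divisors of $2|\pi|$, such that $\lambda$ is nonsingular on $\bar F\otimes\Z_p$ for all $p\notin\Sigma$. For $p\in\Sigma$, Lemma \ref{lem:local} provides a unimodular $e^{(p)}\in F_p$ with $\mu(e^{(p)})=0$, and a point $S_p\in Z(\Q_p)$ containing its image. By Theorem \ref{thm:harder} and Lemma \ref{lem:points}, we may choose $S\in Z(\Q)$ as close to all the $S_p$ as we like. Let $L\subset F$ be the preimage of $S$.

For linear subspaces of $F\otimes\Q_p$ of a fixed dimension, meeting the open set $e^{(p)}+pF_p$ is an open condition. We can therefore arrange that $L\otimes\Z_p$ meets this set for each $p\in\Sigma$. The Chinese remainder theorem gives $x_1\in L$ with
\[
x_1\equiv e^{(p)}\pmod p\qquad\text{for all }p\in\Sigma .
\]
In particular $\lambda(x_1,F)$ has finite index in $\Lambda$. So the set $\Sigma'$ of primes at which $x_1$ is not good is finite and disjoint from $\Sigma$.

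We correct $x_1$ by a second vector, as in the usual stable range arguments. If $p\in\Sigma'$, then $p$ does not divide $|\pi|$, so all $\Lambda_p$-lattices are projective and are determined by their characters \cite[\S15.5 and \S16.1]{Ser}. Hence $(S\cap\bar F)\otimes\Z_p$ is a free direct summand of rank two in the nonsingular module $\bar F\otimes\Z_p$. It follows that $L$ contains vectors that are good at $p$.

Choose $x_2\in L$ that is good at all $p\in\Sigma'$ and such that $x_1,x_2$ map to a basis of $S$. This is possible because the second requirement is a non-empty Zariski open condition, and congruence classes are Zariski dense. The map
\[
F\to\Lambda^2,\qquad y\mapsto(\lambda(x_1,y),\lambda(x_2,y))
\]
has finite cokernel. Let $\Sigma''\supset\Sigma\cup\Sigma'$ be a finite set containing the prime divisors of its order, and put
\[
x=ux_1+vx_2,\qquad u=\prod_{p\in\Sigma'}p,\qquad v=\prod_{p\in\Sigma''\setminus\Sigma'}p .
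\]
Modulo $p\in\Sigma'$, the vector $x$ is a unit multiple of $x_2$. Modulo $p\in\Sigma''\setminus\Sigma'$, it is a unit multiple of $x_1$. At all other primes the displayed map is onto and $u$ is a unit. So $x$ is good at every prime.

It remains to show that $\mu(x)=0$. Since $S$ is totally isotropic, $\mu(x)$ lies in the kernel of $Q\to\Lambda$, $[a]\mapsto a+\epsilon\bar a$. The group $Q$ is a sum of copies of $\Z$ and $\Z/2$, one for each set $\{g,g^{-1}\}$, and this kernel is its torsion subgroup. The kernel therefore injects into $Q/2Q$. As $u$ is odd and $v$ is even, we have $x\equiv e^{(2)}\pmod 2$, so $\mu(x)$ vanishes in $Q/2Q$.
\end{proof}

\begin{rem}\label{rem:iterate}
The ring $\Lambda$ has stable rank at most two \cite{Bas}. This implies that elementary matrices act transitively on unimodular rows of length at least three, and that stably free modules of rank at least two are free. So the complement of the plane in Theorem \ref{thm:split} is again free, with the same defect and signatures. We can thus split off hyperbolic planes until the rank is less than $\max_V|s_V(\lambda)|+d+5$.
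\end{rem}

\section{Null-bordisms with few handles}\label{sec:fill}

We now turn to Theorem \ref{thm:main}. Fix a non-empty null-bordant $n$-manifold $M$ over $\pi$, with $n\geq5$, and put
\[
m=\lceil n/2\rceil,\qquad k=\lfloor n/2\rfloor,\qquad h=\MC(M),\qquad c=c(\pi,n),\qquad a=h/2+c .
\]
Let $B$ be a CW model of $B\pi\times BSO$ with $c$ cells of dimension at most $m$. Every manifold $W$ over $\pi$ has a map $\nu\colon W\to B$, whose second component classifies the stable normal bundle. We call a null-bordism $W$ of $M$ \emph{prepared} if $\nu$ is $m$-connected. Any null-bordism can be prepared by surgeries in its interior \cite[\S3]{Kre}, and these do not change twisted signatures.

The first step is the decomposition that underlies Kreck's modified surgery, with a count of the handles.

\begin{lem}\label{lem:pieces}
A prepared null-bordism decomposes as $W=U\cup W_0\cup N$, where:
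\begin{enumerate}[(i)]
\item $U$ is a collar of $M$ with at most $a$ handles of index at most $k$ attached.
\item $N$ is disjoint from $U$ and consists of at most $c$ handles of index at most $k$. There is a homotopy equivalence $N\simeq B^{(k)}$ under which $\nu$ corresponds to the inclusion.
\item $W_0$ is a bordism between $M'=\partial U\setminus M$ and $\partial N$, and both ends map to $B$ by $k$-connected maps.
\item $\chi(U)$ and $\chi(N)$ do not depend on $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a decomposition of $M$ into $h$ handles. After turning it upside down if necessary, at most $h/2$ of them have index below $m$. The mapping cylinder of a cellular approximation then gives a relative CW model of $(B,M)$ with at most $a$ cells of dimension at most $m$. Let $X$ be its relative $k$-skeleton, so that $X\to B$ is $k$-connected. Since $\nu$ is $m$-connected, the map $X\sqcup B^{(k)}\to B$ lifts to $W$, up to homotopy relative to $M$.

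We realize the cells by handles inside $W$, in order of increasing dimension. As $2k<\dim W$, general position moves each cell off the cores of the earlier handles, and makes it a neatly embedded disc in the complement of these handles and the collar. Its tubular neighborhood is the next handle. This gives $U\simeq X$ and $N\simeq B^{(k)}$, and proves (i), (ii) and (iv).

The dual handles have index at least $n+1-k=m+1$. Hence the inclusions $M'\to U$ and $\partial N\to N$ are $m$-connected, which gives (iii).
\end{proof}

\subsection*{Odd dimensions}
Let $n=2m-1$, so that $m\geq3$. For a prepared null-bordism we define
\[
r(W)=(-1)^m\chi(W_0,\partial N)=(-1)^m\bigl(\chi(W)-\chi(U)-\chi(N)\bigr).
\]

\begin{lem}\label{lem:middle}
We have $\MC(W)\leq a+c+\max\{r(W),4\}$. If $r(W)\geq2$, then $W_0$ is obtained from a collar of $\partial N$ by attaching $r(W)$ handles of index $m$.
\end{lem}

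\begin{proof}
The manifold $W$ is obtained from $W_0$ by attaching handles of index at least $m+1$, so $W_0\to B$ is $m$-connected. By Lemma \ref{lem:pieces}, the inclusions of both ends of $W_0$ are $(m-1)$-connected, and all three fundamental groups equal $\pi$. Handle trading from both ends \cite{Wal71} gives a decomposition of $(W_0,\partial N)$ with $j$ handles of index $m-1$ and $r+j$ handles of index $m$, where $r=r(W)$ and $j\geq 0$.

The boundary map $\Lambda^{r+j}\to\Lambda^j$ is onto. In particular $r\geq 0$, and the rows of its matrix are unimodular. If $j\geq1$ and $r+j\geq3$, then by Remark \ref{rem:iterate} handle slides turn the first row into $(1,0,\dots,0)$. The Whitney trick now cancels a pair of handles, as in the proof of the $s$-cobordism theorem. We repeat this until $j=0$ or $r+j\leq2$. In the second case at most four handles remain, and for $r\geq2$ we always reach $j=0$. Adding the handles of $N$ and the dual handles of $U$ gives the bound.
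\end{proof}

\begin{lem}\label{lem:form}
Let $W$ be prepared, with $r=r(W)\geq2$. There is a homomorphism from $F=\Lambda^r$ to the kernel of $\pi_m(W)\to\pi_m(B)$ such that the induced intersection form $\lambda$ on $F$ has defect at most $h+a+2c$ and satisfies $|s_V(\lambda)-s_V(W)|\leq c$ for every irreducible unitary representation $V$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:middle}, the manifold $N\cup W_0$ is homotopy equivalent to a complex $Y$ obtained from $B^{(m-1)}$ by attaching $r$ cells of dimension $m$. Moreover, $W$ is obtained from $Y$ by attaching at most $a$ cells of higher dimension. So $\nu\colon Y\to B$ is $m$-connected. We may assume that it is cellular and restricts to the inclusion on $B^{(m-1)}$. Choose $\iota\colon B^{(m)}\to Y$ extending the identity of $B^{(m-1)}$, with $\nu\iota$ homotopic to the inclusion relative to $B^{(m-1)}$.

For each $m$-cell $e$ of $Y$, the discs $e$ and $\iota\nu(e)$ have the same boundary. Together they form a sphere that is null-homotopic in $B$. These $r$ spheres define the homomorphism. On cellular chains of universal coverings, the map $F\to C_m(\widetilde Y)=\Lambda^r$ is $1-\iota_*\nu_*$, and $\iota_*\nu_*$ factors through a free module of rank at most $c$.

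Let $V$ be a finite-dimensional representation over any field. The kernel and cokernel of $1-\iota_*\nu_*$ on $V^r$ have dimension at most $c\dim V$. The map $H_m(Y;V)\to H_m(W;V)$ is onto, with kernel of dimension at most $a\dim V$. Hence the induced map $\alpha_V\colon F\otimes_\Lambda V\to H_m(W;V)$ satisfies
\[
\dim\ker\alpha_V\leq(a+c)\dim V,\qquad \dim\operatorname{coker}\alpha_V\leq c\dim V .
\]
Restricting a Hermitian form to a subspace changes its signature by at most the codimension, so the second inequality gives the claim about signatures.

The matrix of $\lambda$ acts on $V^r$ as the composition
\[
F\otimes_\Lambda V\xrightarrow{\ \alpha_V\ }H_m(W;V)\longrightarrow H_m(W,M;V)\cong H^m(W;V)\longrightarrow (F\otimes_\Lambda V^*)^*,
\]
where the last map is dual to $\alpha_{V^*}$. The kernel of the middle map is a quotient of $H_m(M;V)$. The three kernels thus have dimensions at most $a+c$, $h$ and $c$ times $\dim V$, which bounds the defect.
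\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for odd $n$]
Put $s(W)=\max_V|s_V(W)|$. Since $\dim H_m(W;V)\leq\MC(W)\dim V$, every null-bordism satisfies
\[
\|\rho(M)\|\leq s(W)\leq\MC(W).
\]
This is the lower bound.

If $m$ is odd, then $s_{\overline V}(W)=-s_V(W)$, so $s(W)=\|\rho(M)\|$. If $m$ is even, adding a copy of $\pm\C P^m$ shifts all the $s_V(W)$ by $\pm1$. In both cases there is a prepared null-bordism with $s(W)\leq\|\rho(M)\|+\frac12$. If $r(W)<2$, Lemma \ref{lem:middle} already gives the upper bound. Otherwise let $F$ be as in Lemma \ref{lem:form}.

The basis spheres of $F$ are null-homotopic in $BSO$, so they can be represented by immersions with trivial normal bundle. Taking connected sums, so can every element of $F$. Intersection and self-intersection numbers then define a $(-1)^m$-quadratic form $(\lambda,\mu)$ on $F$ \cite[Theorems 1.1 and 5.2]{Wal99}. By Theorem \ref{thm:split} and Remark \ref{rem:iterate}, it contains $t\geq 0$ orthogonal hyperbolic planes with
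\[
r(W)-2t<\bigl(s(W)+c\bigr)+(h+a+2c)+5 .
\]
As $m\geq3$, the Whitney trick represents their standard bases by embedded spheres with trivial normal bundles, which are disjoint except for one transverse point within each pair. Hence $W\cong W'\mathbin{\#}t(S^m\times S^m)$.

The manifold $W'$ has the same boundary and fundamental group as $W$, so it is a null-bordism of $M$ over $\pi$. The homotopy groups of $W$ and $W'$ agree below degree $m$, and $\pi_m(W)\cong\pi_m(W')\oplus\Lambda^{2t}$, where the second summand maps trivially to $\pi_m(B)$. So $W'$ is prepared, and $r(W')=r(W)-2t$. Lemma \ref{lem:middle} yields
\[
\MC(W')\leq s(W)+h+2a+4c+5\leq\|\rho(M)\|+2h+6c+6 .\qedhere
\]
\end{proof}

\subsection*{Even dimensions}
Let $n=2m$. Here Theorem \ref{thm:split} is replaced by the following result of Kreck \cite[Theorem D and Corollary 4]{Kre}; see also \cite[Theorem 1.1]{CS}.

\begin{thm}[Cancellation over finite fundamental groups]\label{thm:kreck}
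Let $m\geq3$ and let $B\to BO$ be a fibration with $\pi_1(B)$ finite. Let $M_0$ and $M_1$ be closed $2m$-manifolds with $m$-connected normal $B$-structures that are $B$-bordant. If $g_0,g_1\geq2$ and the manifolds $M_i\mathbin{\#}g_i(S^m\times S^m)$ have equal Euler characteristics, then these two manifolds are diffeomorphic.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} for even $n$]
Apply Lemma \ref{lem:pieces} to any prepared null-bordism. The ends $M'$ and $\partial N$ of $W_0$ satisfy the hypotheses of Theorem \ref{thm:kreck}, and
\[
\chi(M')=\chi(M)+2\chi(U,M),\qquad\chi(\partial N)=2\chi(N).
\]
The difference of these numbers is even and has absolute value at most $h+2a+2c$. So there are $g_0,g_1\geq2$ with $g_0+g_1\leq h/2+a+c+4$ and a diffeomorphism
\[
M'\mathbin{\#}g_0(S^m\times S^m)\cong\partial N\mathbin{\#}g_1(S^m\times S^m).
\]
Attach $g_0$ trivial $m$-handles to $U$ along $M'$ and $g_1$ trivial $m$-handles to $N$, and glue the two pieces by this diffeomorphism. The boundary of the second piece includes by an isomorphism on fundamental groups, so the map to $B\pi$ extends from the first piece over the second. We obtain a null-bordism over $\pi$ with at most
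\[
a+c+g_0+g_1\leq\tfrac32h+4c+4
\]
handles.
\end{proof}

\begin{rem}
The assumption $n\geq5$ is needed for the Whitney trick, and the finiteness of $\pi$ is used both in Section \ref{sec:forms} and in Theorem \ref{thm:kreck}. We prove nothing about dimensions three and four or about infinite groups.
\end{rem}

\section{Linear fillings}\label{sec:linear}

In this section we deduce Corollary \ref{cor:linear}. The counterexamples come from Wall realization, as in \cite[\S2.4]{MTW}.

\begin{proof}[Proof of Corollary \ref{cor:linear}]
In cases (i) and (iii) we have $\|\rho(M)\|=0$ by definition. The condition on $\pi$ in (ii) says that every irreducible representation is isomorphic to its conjugate. Since $n=2m-1$ with $m$ odd, this gives $s_V(W)=s_{\overline V}(W)=-s_V(W)$, so again $\|\rho(M)\|=0$. Theorem \ref{thm:main} now provides a linear bound in all three cases.

Suppose that none of the conditions holds, and write $n=2m-1\geq7$. Then there is a non-constant rational function $V\mapsto\sigma_V$ on the irreducible representations with $\sigma_{\overline V}=(-1)^m\sigma_V$. The multisignature maps $L^s_{2m}(\Z\pi)\otimes\Q$ onto the space of functions with this symmetry \cite[\S13A]{Wal99}. So there is a class $\theta\in L^s_{2m}(\Z\pi)$ for which $s_V(\theta)$ is not constant in $V$.

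Let $M_0$ be the boundary of a regular neighborhood in $\R^{n+1}$ of a finite presentation complex of $\pi$. It has fundamental group $\pi$ and is null-bordant over $\pi$. By Wall's realization theorem \cite[Theorem 5.8]{Wal99}, each $j\theta$ is the surgery obstruction of a normal bordism from $M_0$ to a simple homotopy equivalent manifold $M_j$. The normalized signatures of this bordism are $j\,s_V(\theta)$. Hence $M_j$ is null-bordant over $\pi$ and $\Fill_\pi(M_j)\geq\|\rho(M_j)\|\to\infty$.

On the other hand, simple homotopy equivalent closed manifolds of dimension at least six have equal Morse complexities \cite[Theorem 2.1]{MTW}. So $\MC(M_j)$ is constant, and no linear bound exists.
\end{proof}

\section{Space forms}\label{sec:lens}

It remains to evaluate $\|\rho\|$ in the two situations of Corollary \ref{cor:lens}.

\begin{proof}[Proof of Corollary \ref{cor:lens}]
(1) For the sign representation $V$ we have $s_V(W)=\sign(\widehat W)-\sign(W)$. Therefore
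\[
\|\rho(M\sqcup-M')\|=\tfrac12\bigl|\sign(\widehat W)-2\sign(W)\bigr|.
\]
The Whitehead group of $\Z/2$ vanishes, so $\MC(M)=\MC(M')=4k+4$ by \cite[Theorem 2.1]{MTW}. The claim follows from Theorem \ref{thm:main}.

(2) For $p>m$ the lens space has order $p$ in $\Omega^{SO}_{2m-1}(B\Z/p)$ \cite[\S36]{CF}, so $M_p$ is null-bordant. We have $\MC(M_p)\leq2mp$, and $c(\Z/p,2m-1)$ is bounded independently of $p$. Theorem \ref{thm:main} gives
\[
\Fill_{\Z/p}(M_p)=\|\rho(M_p)\|+O(p).
\]
Up to an overall sign and the indexing of the characters $V_j$, $0\leq j<p$, the $G$-signature theorem \cite{AS} gives
\[
\rho_{V_j}(M_p)=\sum_{0<|l|<p/2}\bigl(e^{2\pi ijl/p}-1\bigr)\Bigl(-i\cot\frac{\pi l}{p}\Bigr)^m .
\]
For fixed $l$, the number $p^{-1}\cot(\pi l/p)$ tends to $1/(\pi l)$, and its absolute value is at most $1/(\pi|l|)$. By dominated convergence, and with an error that is uniform in $x=j/p$,
\[
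p^{-m}\rho_{V_j}(M_p)=\sum_{l\neq0}\frac{e^{2\pi ilx}-1}{(\pi il)^m}+o(1)
=-\frac{2^m}{m!}\bigl(B_m(x)-B_m(0)\bigr)+o(1).
\]
The second equality is the Fourier expansion of $B_m$. The points $j/p$ become dense in $[0,1]$, so taking half the oscillation gives the stated limit.
\end{proof}

\end{document}
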